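\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof that XXL type Artin groups\\ are CAT(0) with rank one elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel proved that an Artin group whose labels are all at least $5$ is the fundamental group of a compact locally CAT(0) $3$-complex, and that it contains a rank $1$ element if it has at least three generators. We give a short proof, which does not depend on the parity of the labels and rests on two angles of a polygonal helix in $\R^3$. It also shows that $abc^{-1}$ has rank $1$ whenever $a,b,c$ are distinct generators with $a$ and $b$ adjacent.
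\end{minipage}
\end{center}

\section*{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $S$, in which each edge carries an integer label $m\geq 2$. Write $w_m(s,t)$ for the alternating word in $s$ and $t$ that has $m$ letters and begins with $s$. The \emph{Artin group} of $\Gamma$ is
$$A(\Gamma)=\langle S \mid w_m(s,t)=w_m(t,s) \text{ for each edge } \{s,t\} \text{ with label } m\rangle .$$
Its \emph{rank} is $|S|$. It has \emph{large}, \emph{extra large} or \emph{XXL type} when no label is smaller than $3$, $4$ or $5$ respectively.

\medskip

A long-standing problem is to decide which Artin groups act properly and cocompactly on a CAT(0) space. A recent preprint \cite{OAI} announces one, on $116$ generators, that does not. Such actions are known, among other cases, for:
\begin{enumerate}
\item Right-angled Artin groups (see \cite{CD}).
\item Large type Artin groups of rank $3$, and further families of dimension $2$ (see \cite{BM}, \cite{BC}).
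\item Artin groups of type FC and dimension $3$ (see \cite{Bell}).
\item XXL type Artin groups (see \cite{H}).
\end{enumerate}

Other forms of nonpositive curvature hold beyond XXL type. Large type Artin groups are systolic (see \cite{HO}), and those of extra large type are hierarchically hyperbolic (see \cite{HMS}). Irreducible Artin groups of dimension $2$ and rank at least $3$ are acylindrically hyperbolic (see \cite{V}). None of these three results provides a proper cocompact CAT(0) action.

\medskip

This note gives a simpler proof of the main theorem of \cite{H}. Recall that a \emph{rank $1$} isometry of a CAT(0) space is one that has an axis bounding no flat half-plane.

\begin{mthm}[Haettel \cite{H}]\label{thm:main}
If $A(\Gamma)$ has XXL type, then $A(\Gamma)\simeq\pi_1(X)$ for a compact, locally CAT(0), piecewise Euclidean complex $X$ of dimension $3$. If moreover $|S|\geq 3$, then $A(\Gamma)$ contains a rank $1$ isometry of the universal cover $\widetilde X$.
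\end{mthm}

As explained in \cite{H}, this yields the Baum--Connes conjecture for these groups, and their acylindrical hyperbolicity when $|S|\geq3$.

\medskip

The space $X$ is not new. Its building blocks, one for each edge of $\Gamma$, and the idea of gluing them are in the work of Brady and Crisp \cite[Section~4]{BC}, and $X$ is Haettel's complex for a suitable value of his parameter. We also take from \cite{H} the angle count $\frac{4\pi}5+\frac{3\pi}5+\frac{3\pi}5=2\pi$, and the plan of following a loop in one block by a third generator so as to create angles larger than $\pi$. The simplifications are the following.
\begin{itemize}
\item In \cite{H} the block is built twice, for odd and for even labels, from two splittings of the dihedral Artin group and their Bass--Serre trees. We obtain it from one prism and one screw motion, and read off the Artin relation on the boundary of the prism. Nothing about the structure of the group is needed.
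\item The rank $1$ geodesic of \cite{H} comes from horizontal loops, which are defined and measured separately for each parity. The argument then splits according to whether $\Gamma$ has an odd label, and uses a sharper angle bound when it has none. We use instead a chord representing $ab$, followed by the \emph{inverse} of a third generator. The ends of this chord are close to directions of generators, so the triangle inequality reduces the rank $1$ property to the estimate that already gives nonpositive curvature (Lemma~\ref{lem:marked}).
\end{itemize}

Links carry their path metric, which is not truncated at $\pi$ and is infinite between components. Besides van Kampen's theorem, we use only these facts from \cite{BH}.
\begin{itemize}
\item[(F1)] Gluing complete CAT(0) spaces isometrically along a closed convex subset gives a CAT(0) space. Gluing CAT(1) spaces at a point gives a CAT(1) space (II.11.1).
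\item[(F2)] A finite piecewise Euclidean complex is isometric, near a point $x$, to the Euclidean cone over the link of $x$. It is CAT(0) near $x$ if and only if this link is CAT(1). Two segments issuing from $x$ form a local geodesic if their directions are at distance at least $\pi$ (I.7.39, II.3.14, I.5.7).
\item[(F3)] A finite piecewise spherical complex is CAT(1) if and only if it is locally CAT(1) and has no isometrically embedded circle of length less than $2\pi$ (II.5.2, II.5.4).
\item[(F4)] The universal cover of a compact, connected, locally CAT(0) complex is CAT(0), and its local geodesics are geodesics (II.4.1, II.1.4).
\end{itemize}

\section{Dihedral Artin groups}

We first build the block attached to a single edge. It depends on a slope $\theta\in(0,\frac\pi2)$, to be chosen in the next section. Define $\beta_m\in(0,\frac\pi m)$ by
$$\sin\beta_m=\cos\theta\,\sin\frac\pi m .$$
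For an oriented loop $s$ based at a point $x_0$, we write $s^+$ and $s^-$ for the initial directions of $s$ and of $s^{-1}$ in the link of $x_0$.

\begin{lem}\label{lem:block}
Let $m\geq5$. There is a compact locally CAT(0) piecewise Euclidean $3$-complex $X_m$, containing as a subcomplex a rose with vertex $x_0$ and two oriented petals $a,b$ of length $1$, such that:
\begin{enumerate}
\item $\pi_1(X_m,x_0)=\langle a,b\mid w_m(a,b)=w_m(b,a)\rangle$.
\item Near an interior point of a petal, $X_m$ is a Euclidean half-ball and the petal is a diameter of it.
\item In the link of $x_0$,
\begin{align*}
d(a^+,a^-)=d(b^+,b^-)&=\pi,\\
d(a^+,b^+)=d(a^-,b^-)&=\pi-2\theta,\\
d(a^+,b^-)=d(a^-,b^+)&=\pi-2\beta_m.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\subset\mathbb C$ be a solid regular $m$-gon with center $0$ and side $\cos\theta$. The prism $C=P\times\R$ is invariant under the screw motion
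$$\sigma(z,h)=(e^{2\pi i/m}z,\ h+\sin\theta).$$
Choose a vertex $v_0$ of $P\times\{0\}$ and set $v_k=\sigma^k(v_0)$ for $k\in\Z$. The segments $[v_k,v_{k+1}]$ have length $1$ and rise at angle $\theta$; they form a helix on $\partial C$. The segments $[v_k,v_{k+m}]$ tile the $m$ vertical edges of $C$ (see Figure~\ref{fig:block}). The unit vectors $v_1-v_0$ and $v_2-v_1$ differ by a vector of norm $2\cos\theta\sin\frac\pi m=2\sin\beta_m$, so they make an angle $2\beta_m$. Hence
\begin{equation}\label{eq:triangle}
\text{each triangle } v_{k-1}v_kv_{k+1} \text{ has angles } \beta_m,\ \pi-2\beta_m,\ \beta_m .
\end{equation}

In the solid torus $T=C/\langle\sigma^2\rangle$, the two families of segments project to a connected graph $G$ with two vertices and four edges. Take a rose with oriented petals $a,b,\Delta$ of lengths $1,1,m\sin\theta$. We define $X_m$ by attaching $T$ to this rose along $G$, preserving lengths and orientations:
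$$[v_0,v_1]\mapsto a,\qquad [v_1,v_2]\mapsto b,\qquad [v_0,v_m]\mapsto\Delta,\qquad [v_1,v_{m+1}]\mapsto\Delta .$$
Equivalently, $X_m$ is $T$ with the two vertical edges of $G$ identified. To get a piecewise Euclidean cell structure, slice $C$ by the horizontal planes through the $v_k$ and subdivide barycentrically. The helix then lies in the $1$-skeleton, since its segments are diagonals of rectangular faces of the slices.

Near a point of $\Delta$, including $x_0$, the space $X_m$ consists of two convex Euclidean wedges glued along their edge. Everywhere else it is locally isometric to $C$. So $X_m$ is locally CAT(0) by (F1), and assertion~2 holds.

\medskip

The preimage of $G$ in the universal cover $C$ of $T$ is a connected graph, in which the helix is a maximal tree. Therefore $\pi_1(G)\to\pi_1(T)$ is onto, and its kernel is normally generated by the two loops, for $k=0,1$, that climb the helix from $v_k$ to $v_{k+m}$ and return vertically. Van Kampen's theorem gives
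$$\pi_1(X_m,x_0)=\langle a,b,\Delta\mid w_m(a,b)=\Delta,\ w_m(b,a)=\Delta\rangle,$$
which is assertion~1.

\medskip

The link of $x_0$ consists of two spherical lunes, the links of $v_0$ and $v_1$ in $C$, glued at their north poles and at their south poles. The first contains $a^+,b^-$ and the second contains $a^-,b^+$. By \eqref{eq:triangle}, each of these pairs is at distance $\pi-2\beta_m$ in its lune. Crossing the other lune from pole to pole costs $\pi$, so it gives no shortcut. Finally, $a^+,b^+$ have latitude $\theta$, the points $a^-,b^-$ have latitude $-\theta$, and a path from one lune to the other goes through a pole. This gives the other four distances in assertion~3.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\foreach \k in {0,...,5} {
  \draw[gray] (\k,-0.4) -- (\k,2.9);
  \draw[very thick] (\k,0.25*\k) -- (\k,0.25*\k+1.25);
}
\foreach \x/\y in {0/0,2/0.5,4/1,1/1.5,3/2} {
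  \draw[very thick,red,->] (\x,\y) -- ++(1,0.25) node[midway,below] {$a$};
}
\foreach \x/\y in {1/0.25,3/0.75,0/1.25,2/1.75,4/2.25} {
  \draw[very thick,blue,->] (\x,\y) -- ++(1,0.25) node[midway,below] {$b$};
}
\node[left] at (0,0) {$v_0$};
\node[left] at (0,0.62) {$\Delta$};
\node[left] at (0,1.25) {$v_5$};
\node[right] at (5,1.25) {$v_5$};
\node[right] at (5,2.5) {$v_{10}$};
\begin{scope}[shift={(9,1.25)}]
\draw[fill=black!10] (0,1.5) arc (90:270:2 and 1.5) arc (270:90:0.7 and 1.5);
\draw[fill=black!10] (0,1.5) arc (90:-90:2 and 1.5) arc (-90:90:0.7 and 1.5);
\fill (0,1.5) circle (0.05) node[above] {$\Delta^+$};
\fill (0,-1.5) circle (0.05) node[below] {$\Delta^-$};
\fill (-1.956,0.312) circle (0.05) node[left] {$a^+$};
\fill (-0.685,-0.312) circle (0.05) node[left] {$b^-$};
\fill (1.956,0.312) circle (0.05) node[right] {$b^+$};
\fill (0.685,-0.312) circle (0.05) node[right] {$a^-$};
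\end{scope}
\end{tikzpicture}
\end{center}
\caption{The boundary of the prism for $m=5$, unrolled, and the link of $x_0$.}
\label{fig:block}
\end{figure}

\section{Arbitrary XXL type Artin groups}

Assume that $A(\Gamma)$ has XXL type. Since $\beta_m$ tends to $\frac\pi m$ from below as $\theta\to0$, we can fix $\theta>0$ such that
\begin{equation}\label{eq:theta}
2\theta<\beta_m<\frac\pi5\qquad\text{for every label $m$ of $\Gamma$.}
\end{equation}
Take a rose with vertex $x_0$ and one oriented petal of length $1$ for each $s\in S$. For each edge $e=\{a,b\}$, with label $m$, glue to it a copy $X_e$ of $X_m$ along the petals $a$ and $b$. Call the resulting compact piecewise Euclidean complex $X$.

Let $L$ and $L_e$ be the links of $x_0$ in $X$ and in $X_e$. From now on $d$ is the metric of $L$. We call the points $s^\pm\in L$, for $s\in S$, \emph{marked}. Thus $L$ is the union of the marked points and the $L_e$. For $e\neq f$, the intersection $L_e\cap L_f$ is $\{s^+,s^-\}$ if $e$ and $f$ share a vertex $s$, and is empty otherwise.

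\begin{lem}\label{lem:marked}
Distinct marked points $p,q$ satisfy $d(p,q)>\frac{3\pi}5$. If they have the same sign, then $d(p,q)\geq\pi-2\theta$.
\end{lem}

\begin{proof}
We may assume that $d(p,q)$ is finite. The marked points cut a shortest path from $p$ to $q$ into arcs, each joining two distinct marked points inside one $L_e$. By Lemma~\ref{lem:block} and \eqref{eq:theta}, such an arc is longer than $\frac{3\pi}5$, and has length at least $\pi-2\theta$ if its ends have the same sign. This settles the case of one arc. If there are several, the total length exceeds $\pi$.
\end{proof}

\begin{thm}\label{thm:cat}
The complex $X$ is locally CAT(0), and $\pi_1(X,x_0)\simeq A(\Gamma)$.
\end{thm}

\begin{proof}
The fundamental group is given by Lemma~\ref{lem:block} and van Kampen's theorem.

A point outside the rose has a neighborhood in a single $X_e$. An interior point of a petal has a neighborhood consisting of a segment and of half-balls glued to it along a diameter, which is CAT(0) by (F1). By (F2), it remains to prove that $L$ is CAT(1). Each $L_e$ is CAT(1) by (F2), so $L$ is locally CAT(1) by (F1). In view of (F3), consider an isometrically embedded circle $\gamma\subset L$.

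If $\gamma$ contains three marked points, then two of these have the same sign. By Lemma~\ref{lem:marked} and \eqref{eq:theta}, the length of $\gamma$ is at least
$$(\pi-2\theta)+\frac{3\pi}5+\frac{3\pi}5>2\pi .$$
If $\gamma$ contains at most two marked points, then either it lies in one CAT(1) space $L_e$, or it is the union of two arcs with the same ends lying in different links $L_e$ and $L_f$. In the latter case the ends are $s^+$ and $s^-$ for some $s\in S$, so each arc has length at least $\pi$ by Lemma~\ref{lem:block}. In both cases $\gamma$ has length at least $2\pi$.
\end{proof}

\section{A rank one element}

The second part of Theorem~\ref{thm:main} comes from the third side of the triangle \eqref{eq:triangle}.

\begin{thm}\label{thm:rank}
Let $e=\{a,b\}$ be an edge of $\Gamma$ and let $c\in S\setminus\{a,b\}$. Then $abc^{-1}$ is a rank $1$ isometry of $\widetilde X$.
\end{thm}

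\begin{proof}
Let $m$ be the label of $e$, and let $\ell$ be the image in $X_e$ of the chord $[v_0,v_2]$. This loop represents $ab$. It is locally geodesic away from its ends, because the open chord lies in the interior of the prism. By \eqref{eq:triangle}, the distance in $L_e$ from $\ell^+$ to $a^+$ is $\beta_m$, and so is the distance from $\ell^-$ to $b^-$. We claim that
\begin{equation}\label{eq:angles}
d(\ell^+,c^+)>\pi\qquad\text{and}\qquad d(\ell^-,c^-)>\pi .
\end{equation}

We may assume that $d(\ell^+,c^+)$ is finite. Let $p$ be the first marked point on a shortest path from $\ell^+$ to $c^+$. Up to $p$ the path stays in $L_e$, and in particular $p\neq c^+$. We apply Lemma~\ref{lem:marked} and \eqref{eq:theta}. If $p=a^+$, then
$$d(\ell^+,c^+)\geq\beta_m+(\pi-2\theta)>\pi .$$
If $p\neq a^+$, the triangle inequality gives
$$d(\ell^+,c^+)\geq d(a^+,p)-\beta_m+d(p,c^+)>\frac{6\pi}5-\beta_m>\pi .$$
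Replacing $\ell^+,a^+,c^+$ by $\ell^-,b^-,c^-$ proves the other half of \eqref{eq:angles}.

\medskip

The closed path $\ell\cdot c^{-1}$ passes twice through $x_0$, with the pairs of directions $\{\ell^-,c^-\}$ and $\{c^+,\ell^+\}$. By \eqref{eq:angles} and (F2) it is a closed local geodesic, so by (F4) it lifts to an axis of $abc^{-1}$. Suppose that this axis bounds a flat half-plane. At a lift of $x_0$ on the axis, the directions of the half-plane form a path of length $\pi$ in $L$ joining the two directions of the axis. This contradicts \eqref{eq:angles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gamma$ has an edge, then $X$ has dimension $3$, and Theorems~\ref{thm:cat} and~\ref{thm:rank} apply. Otherwise $X$ is a rose, which we make $3$-dimensional by attaching a cube at one corner. Its universal cover is then a tree with cubes attached at points. This CAT(0) space contains no flat half-plane, so every generator has rank $1$.
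\end{proof}

\end{document}
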